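\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Orientational versus Positional Disorder in Hydrogen-Bonded Solids:
Exact Results for the Damping of Acoustic Phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The damping of acoustic phonons is studied analytically in a three-dimensional
harmonic solid whose molecules form hydrogen-bonded chains, with one libration and
one bond per molecule. Independent random orientations of identical molecules are
proved to give a band-averaged internal friction of order $\omega^{\alpha}$, in
place of Rayleigh's $\omega^{3}$. The exponent $0<\alpha<1$ solves
$\rho^{\alpha}=\cos(\pi\alpha/2)$, where $\rho<1$ is the ratio of the two lever
arms of the molecule. Positional disorder changes only the prefactor. For bonds
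coupled to the dilatation, the longitudinal linewidth is at least of order
$q^{1+\alpha}$ at every small wavevector and of just that order at most of them,
while positional disorder alone gives at most $q^{2}\sqrt{\ln(1/q)}$. For balanced
Gaussian lever arms the line is asymptotically Lorentzian, and the ratio of
wavelength to mean free path is an explicit constant times
$\ln^{-3}(\omega_0/\omega)$. The dominance of orientational disorder, inferred from
experiments on ethanol \cite{source}, is thus established for these models as a
difference of exponents.
\end{abstract}

\maketitle

\section{Introduction}

Frozen disorder gives sound waves a finite lifetime even when all forces are
harmonic. For disorder of short range, the accepted low-frequency law for the
linewidth is that of Rayleigh, $\Gamma_q\propto q^4$. It follows from soft
potentials \cite{spm}, from fluctuating elasticity \cite{het,kapteijns} and from the
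microscopic theory of non-affine motion \cite{szamel}. It also holds in the latest
theory of randomly oriented grains \cite{huang}. The principal known departures are
a $q^2$ regime that extends to zero frequency only at marginal stability
\cite{het,degiuli}, and a logarithmic enhancement attributed to long-range
correlations \cite{gelin}. Rigorous work on long-time homogenization \cite{dgr}
shows how long a wave stays coherent, and so bounds the damping from above only.

Low-temperature experiments give a very different law. The ratio $\lambda/l$ of
wavelength to mean free path is almost independent of frequency, and lies between
$10^{-3}$ and $10^{-2}$ in glasses and in many disordered crystals \cite{pohl}.
Ethanol allows the two kinds of disorder to be separated, since it forms both a
glass and an orientationally disordered crystal (ODC). Bermejo {\it et al.}
\cite{source} found nearly equal low-temperature thermal conductivities and
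Brillouin widths in the two phases, and concluded that molecular orientations are
the main source of phonon scattering. Their simulations of the ODC gave a
longitudinal width proportional to $q^{3/2}$. Glass-like heat transport has since
been reported for other orientationally disordered crystals \cite{krivchikov}. The
closest theory is that of Grannan, Randeria and Sethna \cite{grs}, who computed a
libration spectrum numerically and coupled it to phonons in perturbation theory.
We know of no proof, for any three-dimensional model, that orientational disorder
damps sound with a lower power of frequency than positional disorder.

Here we give such a proof for solids which, like the monohydric alcohols, contain
hydrogen-bonded chains. We have two aims. The first is to find the damping law at
finite disorder and finite coupling. The second is to determine how much of it is
changed by positional disorder.

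Several ingredients are borrowed. Each chain is a disordered version of the rotor
chain of Kane and Lubensky \cite{kl}. Its spectrum is that of a random hopping
chain, for which the logarithmic singularity \cite{dyson,forrester,kv} and the
power-law pseudogap \cite{sb} are known. That undamped resonators with a continuous
spectrum absorb sound is also familiar \cite{grs,pierce}. What is new is that
random orientations generate this spectrum by themselves, and the resulting laws
for three-dimensional sound, obtained with the reaction of the lattice fully
included.

\section{Model and analytical details}

The molecules are labelled by the sites of a cubic lattice and are linked in chains
along one axis. Molecule $j$ of a chain lies between bonds $j$ and $j+1$. It has a
displacement $\bm u$ and one soft libration angle $\theta_j$. The lattice spacing,
the mass and the moment of inertia are set to one. The potential energy is
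\begin{equation}\label{energy}
\mathcal E=\mathcal E_h[\bm u]+\frac k2\sum_{\rm chains}\sum_j
\left(e_j+a_j\theta_j-b_{j-1}\theta_{j-1}\right)^2 .
\end{equation}
Here $\mathcal E_h\ge0$ is the energy of an elastic host, $k$ is the bond
stiffness, and $e=D\bm u$ is the elongation of a bond caused by the displacements.
Every realization is stable.

A libration moves the two bonding sites of a molecule along two directions fixed in
its frame. We take these to be perpendicular, with amplitudes $1$ and $\rho$,
$0<\rho\le1$. Only the component along the chain stretches a bond. If $\bm n$ is
the chain direction seen from the molecule, the lever arms are
\begin{equation}\label{lever}
(a,b)=(n_1,\rho n_2)=\sqrt\sigma\,(\cos\varphi,\rho\sin\varphi).
\end{equation}
Orientations are independent and uniform. Then $\varphi$ is uniform, and
$\sigma=1-n_3^2$ is independent of it, with density
$P(\sigma)=\frac12(1-\sigma)^{-1/2}\ge\frac12$ on $(0,1)$. We also consider
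{\it Gaussian lever arms}, for which $\rho=1$ and $\sigma$ is replaced by
$\sigma_G=-\ln(1-\sigma)$, so that $a$ and $b$ are independent standard normal
variables. Equation (\ref{lever}) is meant unless stated otherwise.

Positional disorder enters through random force constants of the host, independent
of the orientations. Brackets denote the average over all disorder. We write
$A\lesssim B$ when $A/B$ is bounded at low frequency, and $A\asymp B$ when also
$B\lesssim A$. Two kinds of host are used.

{\it General host.} Both $\mathcal E_h$ and $D$ depend on displacement differences
of bounded range, with bounded and statistically homogeneous coefficients. For a
uniform strain $\epsilon$, the modulus at imaginary frequency $s$ is \cite{lm}
\begin{equation}\label{mod}
\C(s)=\min_{\bm v,\theta}\,
\av{2\mathcal E[\epsilon\bm r+\bm v,\theta]+s^2(|\bm v|^2+\theta^2)} .
\end{equation}
Energies are per site, and $\bm v,\theta$ are statistically homogeneous fields of
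finite variance. By the spectral theorem,
\begin{equation}\label{kk}
\frac{\C(s)-\C(0)}{\C(0)}=\frac2\pi\int_0^\infty
\frac{s^2}{s^2+\omega^2}\,Q^{-1}(\omega)\frac{d\omega}{\omega},
\end{equation}
where the internal friction $Q^{-1}\ge0$ is the loss modulus divided by $\C(0)$,
understood as a measure. Let $\C_h$ be the modulus for $k=0$. We assume that
\begin{equation}\label{hyp}
\av{(D\bm v)^2}\le2\chi\av{\mathcal E_h[\bm v]},\qquad
\C_h(0)>0,\qquad \C_h(s)-\C_h(0)=O(s),
\end{equation}
for some constant $\chi$, and that the strain stretches the bonds of the statically
relaxed host. The first condition says that the host resists stretching of the
bonds. The last allows the host any internal friction up to order $\omega^{1+c}$
with $c>0$, far more than Rayleigh scattering, and is trivial for a periodic host.

{\it Isotropic host.} To resolve the line at finite wavevector we take
\begin{equation}\label{iso}
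\mathcal E_h=\frac12\sum_{\bm r}\left[M_{\bm r}({\rm div}\,\bm u)^2
+\mu|{\rm curl}\,\bm u|^2\right],\qquad D={\rm div}.
\end{equation}
The curl and the gradient are formed with forward differences and the divergence
with backward ones. The $M_{\bm r}$ are independent and identically distributed in
$[M_-,M_+]$, with $M_->0$ and arbitrary contrast. As in Hill's solution for
composites of uniform shear modulus \cite{hill}, gradient fields are invariant
under the dynamics. Let $S_q(dw)$ be the averaged distribution of the squared
frequency $w=\omega^2$ in a normalized longitudinal plane wave, and put
\begin{equation}
g(q,\zeta)=\int\frac{S_q(dw)}{w-\zeta}.
\end{equation}
The linewidth $\Gamma_q$ is the length of the shortest interval of $\omega$ that
holds half of the weight. For a Lorentzian this is the full width at half maximum.
We work in a periodic box, whose size is sent to infinity first.

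Elimination of the angles at squared frequency $\zeta$ replaces $k$ by the operator
\begin{equation}\label{V}
V(\zeta)=\left(\frac1k-\frac W\zeta\right)^{-1},\qquad
(\tau,W\tau)=\sum_j(a_j\tau_j-b_j\tau_{j+1})^2 ,
\end{equation}
on each chain. Reversing the sign of $a$ at two molecules preserves the
distribution. It also conjugates $W$ by a diagonal matrix equal to $-1$ on the
bonds between them and to $1$ elsewhere. Hence any function of $W$ has a diagonal
average over the orientations, and the same holds if $W$ is first multiplied on
both sides by a diagonal matrix. We call this the sign symmetry.

\section{Results}

For $\rho<1$ let $\alpha$ be the root in $(0,1)$ of
\begin{equation}\label{alpha}
\rho^{\alpha}=\cos(\pi\alpha/2),
\end{equation}
and put $\Delta(s)=s^\alpha$. For $\rho=1$ put $\Delta(s)=\ln^{-2}(1/s)$. The
results are the following.

(A) For every general host, in shear as well as in compression,
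\begin{equation}\label{A}
\int_0^\omega Q^{-1}(\omega')\frac{d\omega'}{\omega'}\asymp\Delta(\omega).
\end{equation}
If $\rho<1$, the same holds for the integral from $\omega$ to $K\omega$, with $K$ a
large constant.

(B) For the isotropic host and every small $q$,
\begin{equation}\label{B}
\Gamma_q\gtrsim q^{1+\alpha}\quad(\rho<1),\qquad
\Gamma_q\gtrsim q\ln^{-4}(1/q)\quad(\rho=1).
\end{equation}
Conversely, $\Gamma_q\lesssim Kq\Delta(q)$ outside a fraction $O(1/K)$ of each
sufficiently low octave of frequency. With positional disorder alone ($k=0$),
$\Gamma_q\lesssim q^2\sqrt{\ln(1/q)}$ for all small $q$.

(C) For the isotropic host with uniform $M$ and Gaussian lever arms, the rescaled
line tends to a Lorentzian as $q\to0$. Its centre $\omega_q\sim\sqrt M\,q$ and its
width satisfy
\begin{equation}\label{Cc}
\frac{\Gamma_q}{\omega_q}\sim\frac{\pi^3\beta}{8\ln^3(\omega_0/\omega_q)},\qquad
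\beta=\frac k{M+k},\qquad \omega_0^2=8e^{-\gamma}\beta M,
\end{equation}
where $\gamma$ is Euler's constant.

We first obtain the spectrum of one chain, then prove (A), and finally reduce the
three-dimensional line to the chain in order to prove (B) and (C).

\medskip
{\it Spectrum of a chain.} Let $N(w)$ be the integrated density of states of $W$,
$G=[(1+W/s^2)^{-1}]_{00}$, and
\begin{equation}
\Phi(s)=\av G=\int\frac{s^2}{s^2+w}\,dN(w).
\end{equation}
We shall show that
\begin{equation}\label{chain}
\Phi(s)\asymp N(s^2)\asymp\Delta(s).
\end{equation}
These laws are of the known type \cite{kv,sb}. We derive them because our lever
arms are correlated and can vanish.

The passage from a transform to its measure is elementary. Let
$J(s)=\int s^2(s^2+w)^{-1}d\varrho(w)$ with $\varrho$ positive and finite, so that
$\varrho[0,s^2]\le2J(s)$. If $J\asymp s^\alpha$, this bound shows that the ranges
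$w<s^2/K$ and $w>Ks^2$ contribute $O(K^{-\alpha/2}+K^{\alpha/2-1})s^\alpha$ to $J$.
For large $K$ the band between them therefore has mass $\asymp s^\alpha$. If
$J\asymp\ln^{-2}(1/s)$, the lower bound follows from
$J(s^2)\le\varrho[0,s^2]+O(s^2)$. In both cases $\varrho[0,s^2]\asymp\Delta(s)$.

Take $\rho<1$ and put $\xi_j=b_j^2/a_j^2=\rho^2\tan^2\varphi_j$. Then
$\av{\ln\xi}=2\ln\rho<0$, and
$\av{\xi^{x/2}}=\rho^x/\cos(\pi x/2)$ is convex in $x$ and diverges at $x=1$. Thus
Eq.~(\ref{alpha}) has exactly one root in $(0,1)$, and $\av{\xi^{\alpha/2}}=1$. We use
\begin{equation}\label{var}
G^{-1}=\min_{\tau_0=1}\left[(\tau,\tau)+s^{-2}(\tau,W\tau)\right]
\end{equation}
and the state of self-stress $\psi_0=1$, $\psi_{j+1}=(a_j/b_j)\psi_j$. For
$\tau_j=\psi_jf_j$ of finite support,
\[
(\tau,W\tau)=\sum_ja_j^2\psi_j^2(f_j-f_{j+1})^2\ge\frac1R,\qquad
R=\sum_{j\ge0}\frac{\xi_0\cdots\xi_{j-1}}{a_j^2},
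\]
by the Schwarz inequality. Hence $G\le\min(1,s^2R)$. The sum obeys
$R=a_0^{-2}+\xi_0R'$, where $R'$ is an independent copy of $R$. The Kesten--Goldie
theorem \cite{goldie} gives ${\rm Prob}(R>x)=O(x^{-\alpha/2})$ provided that
$\av{\xi^{\alpha/2}}=1$, that $\ln\xi$ is non-arithmetic, and that
$\av{\xi^{\alpha/2}\ln_+\xi}$ and $\av{|a|^{-\alpha}}$ are finite. All of this holds
because $\alpha<1$. It follows that $\Phi\lesssim s^\alpha$.

For the lower bound, weight the distribution of each molecule $j\ge0$ by
$\xi_j^{\alpha/2}$, and denote the new average by $\av{\cdot}_*$. By convexity
$\av{\ln\xi}_*>0$ for these molecules. Then $\psi$ decays exponentially in both
directions, and $Y=\sum_j\psi_j^2$ is finite, with a distribution independent of
$s$. Let $n>0$ be the first index with $|\psi_n|\le s$. The trial vector equal to
$\psi$ for $j\le n$ and to zero beyond gives
$G^{-1}\le1+\sum_{j\le n}\psi_j^2$. Undoing the weights up to the stopping index
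$n$ produces the factor $\prod_{0\le j<n}\xi_j^{-\alpha/2}=|\psi_n|^\alpha$, so that
\[
\Phi\ge\av{|\psi_n|^\alpha/(1+Y)}_* .
\]
The overshoot $\ln(s/|\psi_n|)$ has a mean bounded uniformly in $s$, as for any
random walk with positive drift and finite variance \cite{lorden}. Both $Y$ and the
overshoot are therefore below a constant with probability at least $1/2$, and
$\Phi\gtrsim s^\alpha$.

For Gaussian lever arms, Dyson's solution (Ref.~\cite{dyson}; Eqs.~(57)--(61)
there, reviewed for all shape parameters in Ref.~\cite{forrester}) reads, with
$p=s^2/2$,
\begin{gather*}
\Omega\equiv\int\ln(1+w/s^2)\,dN_G(w)=2\,\partial_x\ln Z(x,p)\big|_{x=0},\\
Z(x,p)=\int_0^\infty t^{-1/2}(1+t)^{x-1/2}e^{-pt}dt .
\end{gather*}
The connection formula for the confluent hypergeometric function $Z$ gives
\[
Z=\Gamma(x)p^{-x}+\frac{\sqrt\pi\,\Gamma(-x)}{\Gamma(\frac12-x)}+O(|p|^{3/4}),
\]
uniformly for $|x|\le1/4$ and $|\arg p|\le2\pi$. Expanding at $x=0$, one finds
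$\Omega=-\ln p-\gamma-\ln4+\pi^2/[2\ln(4e^{-\gamma}/p)]$ plus an error
$O(|p|^{1/2})$, which may be differentiated by Cauchy's formula. Since
$\Phi_G=1+p\,d\Omega/dp$,
\begin{equation}\label{dyson}
\Phi_G(s)=\frac{\pi^2}{8\ln^2(s_0/s)}+O(|s|),\qquad s_0^2=8e^{-\gamma},
\end{equation}
in a sector that includes the imaginary axis.

The case $\rho=1$ of Eq.~(\ref{lever}) now follows by comparison. The operator $W$
increases with each $\sigma_j$, through a term of rank one. Also
$\sigma\le\sigma_G\le(1+\sigma_G)\sigma$, and
${\rm Prob}(\sigma_G>K)=e^{-K/2}$. Therefore
\[
N_G(w)\le N(w)\le N_G((1+K)w)+e^{-K/2}.
\]
The choice $K=2\ln(1/w)$ gives $N(s^2)\asymp\Delta(s)$. The bounds
$N(s^2)/2\le\Phi(s)\le N(s)+s$ then complete the proof of Eq.~(\ref{chain}).

\medskip
{\it Internal friction.} Let $\bm v_s$ minimize Eq.~(\ref{mod}) for $k=0$, and let
$e_s=D(\epsilon\bm r+\bm v_s)$. These fields depend on the host only. Write
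$\bm v=\bm v_s+\bm v'$ and $\|e\|_V^2=\av{e_0[V(-s^2)e]_0}$, where the index $0$
labels a bond. Then
\[
\C(s)-\C_h(s)=\min_{\bm v'}\left\{\av{2\mathcal E_h[\bm v']+s^2|\bm v'|^2}
+\|e_s+D\bm v'\|_V^2\right\}.
\]
The choice $\bm v'=0$ bounds this by $\|e_s\|_V^2$. Since $0\le V\le k$,
Eq.~(\ref{hyp}) shows that the first term in the braces is at least
$\|D\bm v'\|_V^2/(k\chi)$. By the triangle and Schwarz inequalities, the minimum is
then at least $\|e_s\|_V^2/(1+k\chi)$. The sign symmetry gives
$\|e_s\|_V^2=k\Phi(s/\sqrt k)\av{e_s^2}$. Thus, for all $s>0$,
\begin{equation}\label{sandwich}
\frac1{1+k\chi}\le\frac{\C(s)-\C_h(s)}{k\,\Phi(s/\sqrt k)\,\av{e_s^2}}\le1 .
\end{equation}

As $s\to0$ the $\bm v_s$ form a minimizing sequence for the static host energy. By
the parallelogram law and Eq.~(\ref{hyp}), $e_s$ converges in mean square to the
static elongation, which is nonzero by assumption. Hence $\C(0)=\C_h(0)$. Since
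$s\ll\Delta(s)$, we get $\C(s)-\C(0)\asymp\Delta(s)$. Inversion of Eq.~(\ref{kk}) as
above proves (A).

\medskip
{\it Reduction of the line to the chain.} Let $L$ be minus the lattice Laplacian,
$\Psi_q$ a normalized plane wave, and
$\ell_q=4\sum_i\sin^2(q_i/2)$ its eigenvalue. For the isotropic host the map
$\bm u\mapsto L^{-1/2}{\rm div}\,\bm u$ is an isometry on gradient fields. In this
variable the resolvent is
\begin{equation}\label{res}
\left[L^{1/2}(M+V)L^{1/2}-\zeta\right]^{-1}
=\zeta^{-1}\left[L^{1/2}(L-X)^{-1}L^{1/2}-1\right],
\end{equation}
with $X=\zeta(M+V)^{-1}$. Introduce the diagonal matrices $m=1/M+1/k$ and
$h=M^{-1}m^{-1/2}$, and put $\tilde W=m^{-1/2}Wm^{-1/2}$. Equation (\ref{V}) gives
\begin{equation}
X=\frac\zeta M-\zeta T,\qquad T=h\,\frac{\zeta}{\zeta-\tilde W}\,h .
\end{equation}
By the sign symmetry $\av T$ is the number
\begin{equation}
F(\zeta)=\int\frac{\zeta}{\zeta-w}\,d\nu(w),
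\end{equation}
where $\nu$ is the averaged local spectral measure of $\tilde W$, weighted by $h^2$.
Since $h$ and $m$ are bounded above and below, $d\nu\asymp d\tilde N$, where
$\tilde N$ is the integrated density of states of $\tilde W$. The minimax principle
gives $\tilde N(s^2)\asymp\Delta(s)$.

Put $M_*=1/\av{1/M}$, $\eta=\im\zeta/|\zeta|>0$ and
$\varepsilon=\eta^{-2}|\zeta|\ln(1/|\zeta|)$. We claim that, for small $|\zeta|$ and
small $\varepsilon$, and uniformly in $q$,
\begin{equation}\label{red}
g(q,\zeta)=\frac1\zeta\left[
\frac{\ell_q\,[1+O(\varepsilon)]}{\ell_q-\zeta/M_*+\zeta F(\zeta)}-1\right].
\end{equation}
This holds for Gaussian lever arms as well, and for $k=0$ with $T=F=0$.

For $w\ge0$ one has $\im[\zeta/(\zeta-w)]\le0$ and
$\im[\zeta^2/(\zeta-w)]\le\im\zeta$. Because $1/M-h^2=1/(M+k)$, it follows that
\[
\im(X/\zeta)\ge0,\qquad \im X\ge\im\zeta/(M_++k).
\]
Taking the imaginary parts of $(L-X)/\zeta$ and of $L-X$, we obtain
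\begin{equation}\label{coer}
|(f,(L-X)f)|\gtrsim\eta\,(f,(L+|\zeta|)f).
\end{equation}
The same two imaginary parts bound the denominator $d_q$ in Eq.~(\ref{red}):
\begin{equation}\label{den}
|d_q|\gtrsim|\zeta|\,(\eta+|\im F|).
\end{equation}

Now regard $L-X$ as an operator on random vectors, with the average included in the
scalar product. Equation (\ref{coer}) remains true. Let $\Pi$ project onto vectors
of zero mean; it commutes with $L$. Translation invariance and the Schur complement
formula give exactly
\[
\av{(\Psi_q,(L-X)^{-1}\Psi_q)}=\frac1{d_q-\Sigma},\qquad
\Sigma=\av{(y',[\Pi(L-X)\Pi]^{-1}y)},
\]
with $y=\Pi X\Psi_q$ and $y'=\Pi X^\dagger\Psi_q$. By Eq.~(\ref{coer}),
$\eta|\Sigma|$ is at most a constant times the larger of
$\av{(y,(L+|\zeta|)^{-1}y)}$ and the same form in $y'$.

These forms increase if $L$ is replaced by its part $L_\perp$ transverse to the
chains. The values of $y$ on different chains are independent and have zero mean.
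Only the diagonal of $(L_\perp+|\zeta|)^{-1}$ then contributes, and it is
$O(\ln(1/|\zeta|))$. The sign symmetry gives, for $y$ and for $y'$,
\[
\av{\|y\|^2}\lesssim|\zeta|^2\left[1+\int\frac{|\zeta|^2d\nu}{|\zeta-w|^2}\right]
\lesssim|\zeta|^2\left[1+\frac{|\im F|}{\eta}\right].
\]
In the last step the integrand is at most $4$ for $w<|\zeta|/2$, and the remainder
is compared with
\begin{equation}\label{imF}
|\im F|=\im\zeta\int\frac{w\,d\nu(w)}{|\zeta-w|^2}.
\end{equation}
Altogether $|\Sigma|\lesssim\varepsilon|\zeta|(\eta+|\im F|)\lesssim\varepsilon|d_q|$,
which proves Eq.~(\ref{red}).

\medskip
{\it Density of resonant librations.} The line is much narrower than its frequency,
so Eq.~(\ref{chain}) does not suffice for Eq.~(\ref{B}). We need the bound, valid
for all small $w$ as an inequality between measures,
\begin{equation}\label{dos}
w\frac{d\tilde N}{dw}\gtrsim
\begin{cases}\tilde N(w),&\rho<1,\\ \tilde N(w)^2,&\rho=1.\end{cases}
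\end{equation}
The proof combines node counting \cite{schmidt} with averaging over one coupling
\cite{wegner}.

Take an open chain of $n$ molecules and $n+1$ bonds, and let $m_\pm$ be the bounds
on $m$. Gaussian elimination in $wm-W$, from the left and from the right, gives
\begin{equation}
U_{j+1}=wm_{j+1}+\frac{b_j^2U_j}{a_j^2-U_j},\qquad
U'_j=wm_j+\frac{a_j^2U'_{j+1}}{b_j^2-U'_{j+1}},
\end{equation}
starting from $U_1=wm_1$ and $U'_{n+1}=wm_{n+1}$. Up to one, the number of
eigenvalues of $\tilde W$ below $w$ is the number of positive pivots $U_j-a_j^2$.
By the frequency of an event we mean its probability averaged along the chain, in
the lower limit $n\to\infty$.

Fix $\delta\le1/8$ and let $wm_+\le\delta/2$. Call step $j$ active if
$0<U_j\le\delta$ and $a_j^2<3U_j/\delta$. At the start, and just after a positive
pivot, $U\le\delta$. An inactive step from $U\le\delta$ has a negative pivot and
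again ends at $U\le\delta$. There are thus at least as many active steps as
positive pivots.

Given $x=U_j/\delta\in(0,1]$, the step is active with probability at most
$\sqrt{3x}$. On the other hand, the event $n_1^2\in[x/4,x/2]$,
$n_2^2\in[1/8,1/4]$ has probability $\gtrsim\sqrt x$. On this event
$a_j^2-U_j\in[x/8,x/2]$, and so
\begin{equation}\label{win}
\rho^2\delta/4\le U_{j+1}\le3\delta .
\end{equation}
The window (\ref{win}) is therefore visited with frequency $\gtrsim\tilde N(w)$.
For $\rho=1$ the same argument applies from the right, so that
$|U'|\ge\delta'=1/32$ with frequency $\gtrsim\tilde N(w)$.

For $\rho<1$ we show that $|U'|\ge\delta'$ with frequency $\gtrsim1$, for a suitable
$\delta'<1$. Follow the variable $z=\ln\min\{1,\max(|U'|,Kw)\}$, which is bounded at
fixed $w$. One step leads from $U'$ to a value $\hat U$ with
\[
\max(|\hat U|,Kw)\ge\frac{a^2|U'|}{(b^2+|U'|)(1+m_+/K)} .
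\]
There are four ranges.
\begin{enumerate}
\item If $Kw\le|U'|<\delta'$, the increment of $z$ is at least
$\ln\min\{1/\delta',a^2/(b^2+\delta')\}-\ln(1+m_+/K)$. Its mean tends to
$2\ln(1/\rho)$ as $\delta'\to0$ and $K\to\infty$. We fix $\delta'$ and $K>m_-$ so
that this mean is positive.
\item If $m_-w/2\le|U'|<Kw$, then $z$ cannot decrease. It increases by at least
$\ln2$ when $a^2\ge1/2$ and $b^2$ is below a small constant.
\item If $|U'|<m_-w/2$, again $z$ cannot decrease. The next value lies outside this
range when $b^2\ge\rho^2/4$ and $a^2\le b^2/2$.
\item If $|U'|\ge\delta'$, the mean increment is bounded below by a constant
independent of $w$.
\end{enumerate}
The increments of a bounded variable average to zero. The time spent in ranges 1
and 2 is therefore at most a constant times that spent in range 4. The time spent
in range 3 is at most a constant times that spent in the other three. This proves
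the assertion.

The determinant of $wm-W$ is linear in $\sigma_j$ and vanishes at the value
$\sigma_j^*$ given by
\[
\frac1{\sigma_j^*}=\frac{\cos^2\varphi_j}{U_j}
+\frac{\rho^2\sin^2\varphi_j}{U'_{j+1}} .
\]
Each eigenvalue $w_i$ of $\tilde W$ is a nondecreasing function of the $\sigma$'s,
homogeneous of degree one, so $w_i=\sum_j\sigma_j\,\partial w_i/\partial\sigma_j$.
Multiply this by a test function of $w_i$, sum over $i$ and average. In the $j$th
term change variable from $\sigma_j$ to $w_i$. The mean density $\mathcal D_n$ of
eigenvalues then satisfies
\[
w\,\mathcal D_n(w)\ge\sum_j\av{\sigma_j^*P(\sigma_j^*)} .
\]
Choose $\delta=\delta'/12$. If $U_j$ lies in the window (\ref{win}),
$|U'_{j+1}|\ge\delta'$ and $\cos^2\varphi_j\ge1/2$, then $1/\sigma_j^*$ lies between
$1/\delta'$ and a constant. These three events are independent, and the first two
have probabilities that depend only on $j$ and on $n-j$, respectively. Sum over
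$n\le2n_0$, keep the terms with $j\le n_0$ and $n-j<n_0$, and divide by
$\sum n\sim2n_0^2$. As $n_0\to\infty$, Fatou's lemma bounds $w\,d\tilde N/dw$ below
by a constant times the product of the two frequencies. This is Eq.~(\ref{dos}).

\medskip
{\it Linewidths.} The first moment of $S_q$ is $\ell_q\av{M+k}$. Since $V\ge0$ at
negative $\zeta$, its inverse moment is at most $1/(M_-\ell_q)$. A short interval
holding half of the weight must therefore have its centre at some $w_0\asymp q^2$.

Put $\zeta=w_0(1+it)$ with $t=c\,q^\alpha$ for $\rho<1$, or $t=c\ln^{-4}(1/q)$ for
$\rho=1$. In both cases $\varepsilon\to0$ as $q\to0$; for $\rho<1$ this uses
$\alpha<1$. Equations (\ref{imF}) and (\ref{dos}) give $|\im F|\gtrsim t/c$. By
Eqs.~(\ref{red}) and (\ref{den}),
\[
S_q\{|w-w_0|\le tw_0\}\le2tw_0\,\im g\lesssim\frac t{t+|\im F|}+t\lesssim c+t .
\]
This is less than $1/2$ for small $c$, which proves Eq.~(\ref{B}).

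For the upper bounds put $w_0=M_*\ell_q$, so that $d_q=-it\ell_q+\zeta F$. If $t$,
$\varepsilon$ and $|F|/t$ are all small enough, Eq.~(\ref{red}) gives
\[
\int\frac{t^2w_0^2}{(w-w_0)^2+t^2w_0^2}\,S_q(dw)=tw_0\,\im g>\frac34 .
\]
At least half of the weight then lies within $tw_0$ of $w_0$, and
$\Gamma_q\lesssim tq$. For $k=0$ we may take $t$ to be a large multiple of
$q\sqrt{\ln(1/q)}$.

For $k>0$, let $w_0$ run over $[w_1,4w_1]$ at fixed $\im\zeta\le w_1$. The part of
$\nu$ above $8w_1$ contributes $O(\Delta(\sqrt{w_1}))$ to $F$. The rest has mass
$O(\Delta(\sqrt{w_1}))$. By Kolmogorov's weak-type inequality \cite{stein}, the
Cauchy transform of a positive measure of mass $A$ exceeds $B$ in modulus on a set
of length $O(A/B)$ on any horizontal line. Hence $|F|\le K\Delta(\sqrt{w_1})$
outside a fraction $O(1/K)$ of the interval. Taking $\im\zeta$ to be a large
multiple of $Kw_1\Delta(\sqrt{w_1})$ completes the proof of (B).

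For Gaussian lever arms and uniform $M$ we have $h^2=\beta/M$ and
$m=1/(\beta M)$. Then $MF=\beta\Phi_G(\sqrt{-m\zeta})$, and Eq.~(\ref{dyson})
becomes
\[
MF(\zeta)=\mathcal F(\zeta)+O(|\zeta|^{1/2}),\qquad
\mathcal F(\zeta)=\frac{\pi^2\beta}{8\,[\ln(\omega_0/\sqrt\zeta)+i\pi/2]^2}.
\]
Define $w_q=\omega_q^2$ by $w_q[1-{\rm Re}\,\mathcal F(w_q)]=M\ell_q$, and put
$t_q=-\im\mathcal F(w_q)$. Then $t_q\sim\pi^3\beta/[8\ln^3(\omega_0/\omega_q)]$. For
$\zeta=w_q(1+t_qx)$ with fixed $\im x>0$, we have $\varepsilon\to0$ and
$MF(\zeta)=\mathcal F(w_q)+o(t_q)$. Thus $Md_q=-w_qt_q[x+i+o(1)]$, and
\[
w_qt_q\,g(q,\zeta)\longrightarrow-\frac1{x+i}.
\]
The limit is the Stieltjes transform of the Lorentzian of unit half-width.
Convergence of Stieltjes transforms implies weak convergence of the rescaled
measures. The full width in frequency is $\omega_qt_q$, which proves (C).

\section{Discussion and Conclusions}

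The strong damping comes from a count of constraints. A chain has as many
librations as bonds, so that a static strain is relaxed completely by rotations.
The tension that can be held without any torque changes by the factor $a_j/b_j$ at
each molecule, and its logarithm performs a random walk. An excursion of depth
$\ln(1/\omega)$ produces a libration of frequency $\omega$ that is still coupled to
the strain, and such excursions occur with probability $\Delta(\omega)$. No
power-law distribution of frequencies has been assumed, and the host need not be
close to an instability.

Equation (\ref{sandwich}) compares a glass with an ODC quantitatively. Suppose that
$D$ is not random, and that the host of the ODC has the periodicity of the lattice.
Then $\av{e_s}$ has its affine value in both solids, and $e_s$ does not fluctuate in
the ODC. For given molecules and bonds, the excess modulus $\C-\C_h$ of the glass is
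that of the ODC multiplied by
\[
1+\frac{{\rm Var}\,e_s}{\av{e_s}^2},
\]
to within a factor $1+k\chi$, where $\chi$ is chosen to serve for both hosts. For
weak bonds, positional disorder thus enters only through the relative variance of
the bond elongation. This agrees qualitatively with the slightly lower
low-temperature conductivity of glassy ethanol \cite{source}. By (B), the width
caused by positional disorder alone is a vanishing fraction of the full width. For
$\rho<1$ that fraction is $O(q^{1-\alpha}\sqrt{\ln(1/q)})$.

Two special cases bear on the observations. For $\rho=1/2$, Eq.~(\ref{alpha}) gives
exactly $\alpha=1/2$ and a width of order $q^{3/2}$. This is the power fitted to the
simulations of Ref.~\cite{source}. Static orientations are therefore capable of
producing it, although we have not determined $\rho$ for ethanol. In case (C), with
$l$ the sound velocity divided by $\Gamma_q$,
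\begin{equation}
\frac\lambda l\sim\frac{\pi^4\beta}{4\ln^3(\omega_0/\omega)} .
\end{equation}
A harmonic solid with uncorrelated disorder can thus have a ratio $\lambda/l$ that
varies only logarithmically with frequency. The elementary kinetic formula would
turn these laws into thermal conductivities proportional to $T^{2-\alpha}$ and
$T^2\ln^3(1/T)$. That last step is an estimate and is not proved here.

The results have definite limits. The linewidths (B) and (C) are for longitudinal
waves and dilatational coupling; for shear waves we have only the band-averaged
result (A). The upper bound in (B) admits exceptional wavevectors, and for $\rho=1$
the two bounds differ by logarithms. Real molecules also feel a restoring torque
from their cage. A term $\omega_c^2\theta^2/2$ replaces $s^2$ by $s^2+\omega_c^2$
inside $\Phi$ in Eq.~(\ref{sandwich}), so that the power law applies only for
$\omega\gg\omega_c$. Finally, harmonic librations do not saturate, and they do not
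give a linear specific heat. They are not a substitute for tunneling states below
1~K.

To conclude, in a harmonic solid of hydrogen-bonded chains, random orientations
lower the exponent of acoustic damping from the Rayleigh value $4$ to a value
between $1$ and $2$. That value is fixed by the geometry of the molecule, and it is
the same whether or not the host is positionally ordered.

\begin{thebibliography}{99}
\bibitem{source} F.J. Bermejo, R. Fern\'andez-Perea, C. Cabrillo, A.I. Krivchikov,
A.N. Yushchenko, V.G. Manzhelii, O.A. Korolyuk, M.A. Gonz\'alez and
M. Jimenez-Ruiz, arXiv:cond-mat/0610737.
\bibitem{spm} U. Buchenau {\it et al.}, Phys. Rev. B {\bf 46}, 2798 (1992).
\bibitem{het} W. Schirmacher, G. Ruocco and T. Scopigno, Phys. Rev. Lett.
{\bf 98}, 025501 (2007).
\bibitem{kapteijns} G. Kapteijns, D. Richard, E. Bouchbinder and E. Lerner,
J. Chem. Phys. {\bf 154}, 081101 (2021).
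\bibitem{szamel} G. Szamel and E. Flenner, arXiv:2107.14254; for a review,
arXiv:2505.04026.
\bibitem{huang} M. Huang, S.I. Rokhlin and M.J.S. Lowe, arXiv:2611.26674.
\bibitem{degiuli} E. DeGiuli {\it et al.}, Soft Matter {\bf 10}, 5628 (2014).
\bibitem{gelin} S. Gelin, H. Tanaka and A. Lema\^{\i}tre, Nature Mater.
{\bf 15}, 1177 (2016).
\bibitem{dgr} A. Benoit and A. Gloria, arXiv:1701.08600; M. Duerinckx, A. Gloria
and M. Ruf, arXiv:2303.07684.
\bibitem{pohl} R.O. Pohl, X. Liu and E. Thompson, Rev. Mod. Phys. {\bf 74}, 991
(2002).
\bibitem{krivchikov} A.I. Krivchikov {\it et al.}, Phys. Rev. B {\bf 85}, 014206
(2012).
\bibitem{grs} E.R. Grannan, M. Randeria and J.P. Sethna, Phys. Rev. B {\bf 41},
7784 and 7799 (1990).
\bibitem{kl} C.L. Kane and T.C. Lubensky, Nature Phys. {\bf 10}, 39 (2014).
\bibitem{dyson} F.J. Dyson, Phys. Rev. {\bf 92}, 1331 (1953).
\bibitem{forrester} P.J. Forrester, arXiv:2101.02339, Sec.~2.3.
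\bibitem{kv} M. Kotowski and B. Vir\'ag, arXiv:1602.06626.
\bibitem{sb} F. Dorsch and H. Schulz-Baldes, arXiv:1907.11492; J. De Moor,
C. Sadel and H. Schulz-Baldes, arXiv:2303.09816.
\bibitem{pierce} A.D. Pierce, V.W. Sparrow and D.A. Russell, J. Vib. Acoust.
{\bf 117}, 339 (1995).
\bibitem{lm} A. Lema\^{\i}tre and C. Maloney, J. Stat. Phys. {\bf 123}, 415 (2006).
\bibitem{hill} R. Hill, J. Mech. Phys. Solids {\bf 11}, 357 (1963).
\bibitem{goldie} H. Kesten, Acta Math. {\bf 131}, 207 (1973); C.M. Goldie,
Ann. Appl. Probab. {\bf 1}, 126 (1991), Theorem 4.1.
\bibitem{lorden} G. Lorden, Ann. Math. Statist. {\bf 41}, 520 (1970).
\bibitem{schmidt} H. Schmidt, Phys. Rev. {\bf 105}, 425 (1957).
\bibitem{wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{stein} E.M. Stein, {\it Singular Integrals and Differentiability
Properties of Functions} (Princeton University Press, 1970), Chap.~II.
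\end{thebibliography}

\end{document}
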